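\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\De}{{\partial\mkern-9mu/}}

\title{\bf Heavy Mirror Fermions without Gauge Symmetry Breaking
in Noncommutative Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lizzi, Mangano, Miele and Sparano made the mirror fermions of
Noncommutative Geometry heavy by breaking the gauge group at a high scale
and cancelling two large masses. We show that, for an arbitrary finite
geometry, a hidden sector can make them heavy with the gauge group unbroken
and with no such cancellation, if and only if the physical fermions are
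anomaly free. The mechanism is the confining one of Razamat and Tong, and
the new result is that it always applies. It also applies to every anomaly
free representation of $U(1)^r$ and of $SU(3)\times SU(2)\times U(1)^r$.
\end{abstract}
\newpage

Lizzi, Mangano, Miele and Sparano found in Ref.~\cite{Hilbert} that the
Hilbert space of a chiral gauge theory in Connes' Noncommutative Geometry
\cite{Connes} contains a mirror copy of each fermion. In Ref.~\cite{Mirror}
they showed, in an abelian model, that a new term in the Dirac operator can
make the copies heavy. This requires a fine tuning, and it breaks the gauge
group at the scale of the mirror masses, so that it cannot push the mirror
states of the Standard Model far above the weak scale. In this note we
determine all the finite geometries in which the mirror states can be made
heavy while the gauge group stays unbroken. They are exactly those whose
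physical fermions have no anomalies.

Later work on the doubling has mostly removed the extra states, either by a
projection \cite{GIS,Barrett,DKL,Besnard} or by giving up the product
structure of the geometry \cite{BS}. As in Ref.~\cite{Mirror}, we keep them
as real degrees of freedom. The idea that strong interactions can give a
mass to chiral fermions without breaking their symmetry goes back to Eichten
and Preskill \cite{EP}, and is reviewed in Ref.~\cite{WY}. Seiberg has
conjectured that anomalies are the only obstruction to a deformation of this
kind \cite{SeibergTalk}, see also Ref.~\cite{WW}. The work closest to ours
is that of Razamat and Tong \cite{RT}. They found a mechanism which is under
analytic control in four dimensions, and applied it to several
representations, among them a generation of the Standard Model. More
families were treated in Refs.~\cite{Tong,SSW}. These papers start from a
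confining theory and read off the fermions which it can remove. We borrow
their dynamics and solve the inverse problem: given the fermions, we
construct the confining theory.

Let us fix the setting. We work in Minkowski space, with the conventions of
Ref.~\cite{Mirror}. The geometry is the product of space--time with a finite
spectral triple $({\cal A}_F,{\cal H}_F,{\cal M})$, which has a grading
$\gamma_F$ and a real structure $J_F$. The algebra ${\cal A}_F$ is a direct
sum of matrix algebras over $\R$, $\C$ or $\HH$. Each summand $M_n(\C)$ with
$n\geq2$, $M_n(\HH)$ with $n\geq1$, or $M_n(\R)$ with $n\geq3$ gives a
nonabelian group $G_i$, respectively $SU(n)$, $Sp(n)$ or $SO(n)$, where
$Sp(1)=SU(2)$. We denote by $F_i$ the defining complex representation of
such a summand. As gauge group $G$ we allow any closed connected group of
unitaries of ${\cal A}_F$ which contains all the $G_i$. Thus any number of
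unimodularity conditions may be imposed. One dimensional representations of
$G$ will be called characters. The defining representations of the remaining
summands, $\R$, $\C$ and $M_2(\R)$, are sums of characters.

We count all fermions as left handed Weyl fields. The two eigenspaces of
$\gamma_F$ are exchanged by $J_F$, and therefore carry conjugate
representations of $G$. The projections
\be
P_\pm=\tfrac12(\I\pm\gamma),\qquad \gamma=\gamma_5\otimes\gamma_F,
\ee
then select physical fermions in a representation $V$ and mirror fermions in
$\bar V$. Since ${\cal H}_F$ is a bimodule over ${\cal A}_F$, the
representation $V$ is a sum of tensor products of two factors, each of which
is a character, an $F_i$ or an $\bar F_i$ \cite{Finite}. This is the only
property of the finite geometry that we shall need.

We call a representation {\em vectorlike} if it admits a nondegenerate
invariant mass matrix, that is, a nondegenerate invariant symmetric bilinear
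form. Equivalently, each complex irreducible representation occurs in it as
often as its conjugate, and each pseudoreal one occurs an even number of
times.

The proposal of Ref.~\cite{Mirror} is to add
$-\gamma_5\otimes\gamma_F{\cal M}'$ to the Dirac operator. The physical and
mirror masses become $m-m'$ and $m+m'$, and the gauge boson acquires a
squared mass proportional to $|m-m'|^2+|m+m'|^2$. No other choice of mass
matrix avoids this breaking. Let $\mu$ be any mass matrix for the mirror
states, and let $\mu_0$ be its average over $G$. If $V$ is not vectorlike,
$\mu_0$ annihilates some unit vector $v$, and the lightest mirror mass obeys
\be
m_{\min}\leq\|\mu v\|\leq\|\mu-\mu_0\| .
\ee
It is bounded by the part of $\mu$ which breaks the symmetry. We therefore
need interactions.

Interactions are in turn constrained by anomaly matching \cite{tHooft}. The
mirror sector, with any vectorlike additions, can have a unique symmetric
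vacuum and a mass gap only if its anomalies vanish. Up to a sign these are
the anomalies of $V$, so we must have
\be
\tr_V Y=0,\qquad \tr_V Y^3=0,\qquad
w(V):=\tfrac12\tr_V\,\sigma_3^2\in2\Z .
\label{anom}
\ee
The first two conditions hold for every generator $Y$ of $G$. The third is
the absence of Witten's anomaly \cite{Witten}, and holds for every
homomorphism $SU(2)\to G$, with $w=1$ for a doublet. We call $V$ {\em
anomaly free} if it satisfies (\ref{anom}).

We use a single result on strong dynamics, due to Intriligator and Pouliot
\cite{IP}, and for $N=1$ to Seiberg \cite{Seiberg}. Consider the
supersymmetric $Sp(N)$ gauge theory with $n=2N+4$ chiral multiplets $Q^j$ in
the fundamental representation, and with strong coupling scale $\Lambda$. It
confines without breaking its $SU(n)$ flavour symmetry. Its light fields are
the antisymmetric mesons $M^{jk}=Q^jQ^k$, with superpotential
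$-{\rm Pf}M/(2^{N-1}\Lambda^{2N+1})$. Following Ref.~\cite{RT}, add $Sp(N)$
singlets $S_{jk}$ and the coupling $yS_{jk}Q^jQ^k$. At low energy
\be
W=y\,S_{jk}M^{jk}-\frac{{\rm Pf}M}{2^{N-1}\Lambda^{2N+1}} .
\label{W}
\ee
The equation of $S$ gives $M=0$. As the Pfaffian has degree $N+2\geq3$, the
equation of $M$ then gives $S=0$, and the Hessian there is nondegenerate.
The vacuum is unique and $SU(n)$ invariant, and there is a gap of order
$y\Lambda$.

Now let $U$ be a representation of $G$ which is {\em unimodular},
$\det U=1$, and has even dimension $n\geq6$. It maps $G$ into $SU(n)$, so
that $G$ acts on this theory and is unbroken. Apart from the gauginos, which
are neutral, the elementary fermions transform as
\be
B(U)=(n-4)\,U\oplus\wedge^2\bar U .
\label{block}
\ee
We call $B(U)$ a {\em block}. A block is in general chiral, and nevertheless
it leaves no massless state. Our task is to reassemble the mirror fermions
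into blocks.

Let ${\cal R}$ be the representation ring of $G$, whose elements are formal
differences of representations, with direct sum and tensor product as
operations. Let ${\cal R}_0$ be the subring generated by the characters, the
$F_i$ and the $\bar F_i$. It contains the fermions of every finite geometry.
We shall prove the following statement.

\medskip
\noindent{\em A representation $V\in{\cal R}_0$ is anomaly free if and only
if there are finitely many blocks such that}
\be
V\oplus B(U_1)\oplus\dots\oplus B(U_p)\quad\mbox{\em is vectorlike.}
\label{main}
\ee
{\em If $V$ comes from a finite geometry, each $U_k$ can be chosen to be a
direct sum of characters and of copies of the $F_i$ and $\bar F_i$.}
\medskip

For $x,x'\in{\cal R}$ we write $x\equiv x'$ if $x-x'$ is an integer
combination of blocks and vectorlike representations. In particular
$1\equiv0$, and $\bar x\equiv-x$ for every $x$. Property (\ref{main}) is
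equivalent to $V\equiv0$. Indeed, suppose $V=E_1-E_2+B_1-B_2$, with
$E_1,E_2$ vectorlike and $B_1,B_2$ sums of blocks. Then
$V\oplus\bar B_1\oplus B_2$ is a difference of vectorlike representations,
and so is vectorlike by the criterion on multiplicities. Moreover $\bar B_1$
is a sum of blocks, because $\overline{B(U)}=B(\bar U)$.

Anomalies are conveniently read from the ring homomorphism
$\ch\,x=\tr_x e^Y$. For unimodular $U$, the identity
$2\,\tr_{\wedge^2U}e^Y=(\tr_Ue^Y)^2-\tr_Ue^{2Y}$ gives
\be
\tr_{\wedge^2U}Y^k=(n-2^{k-1})\,\tr_UY^k,\qquad k=1,2,3 .
\ee
The linear and cubic traces therefore vanish on $B(U)$, and
$w(B(U))=(2n-6)\,w(U)$ is even. Vectorlike representations are anomaly free
as well. Hence equivalent elements have the same anomalies, and
(\ref{main}) implies (\ref{anom}).

For the converse we first show that blocks remove a whole ideal of
${\cal R}$. For a unimodular $U$ of any dimension $n$, put
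\be
s(U)=\wedge^2U-(n-4)\,U .
\ee
If $n$ is even and at least six, $s(U)+B(U)=\wedge^2U+\wedge^2\bar U$ is
vectorlike. In every dimension $s(U+1)=s(U)-(n-3)$, so we may add trivial
summands to $U$, and $s(U)\equiv0$ always. If $U'$ is a second unimodular
representation, of dimension $n'$, then
$\wedge^2(U+U')=\wedge^2U+UU'+\wedge^2U'$ gives
\be
(U-n)(U'-n')=s(U+U')-s(U)-s(U')+nn'\equiv0 .
\label{polar}
\ee
Consider the set
\be
K=\{x\in{\cal R}:\ \dim x=0,\ \det x=1\},
\ee
familiar in K--theory as the second step of Grothendieck's
$\gamma$--filtration. It is an ideal, since
$\det(xx')=(\det x)^{\dim x'}(\det x')^{\dim x}$. An element of $K$ is a
difference of two representations with equal dimensions and equal
determinants. Adding the inverse of this determinant to both, we can write
it as $(U-n)-(U'-n)$ with $U$ and $U'$ unimodular. By (\ref{polar}),
\be
xx'\equiv0\qquad\mbox{for all }x,x'\in K .
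\label{KK}
\ee
We may thus compute modulo the ideal $K^2$.

Let $X$ be the group of characters, and $\Z[X]$ the ring of their integer
combinations. Define
\be
\delta_i=\det F_i,\qquad f_i=F_i-\delta_i-(\dim F_i-1)\in K .
\ee
Any $V\in{\cal R}_0$ is a polynomial in the $f_i$ and $\bar f_i$ with
coefficients in $\Z[X]$. Terms of degree two or more drop out by (\ref{KK}).
A term $\beta\bar f_i$ is equivalent to $-\bar\beta f_i$. Finally, for
$\beta\in\Z[X]$ the element $\beta-\dim\beta-(\det\beta-1)$ lies in $K$, so
that $\beta f_i\equiv(\dim\beta+\det\beta-1)f_i$. We arrive at
\be
V\equiv\alpha+\sum_i k_if_i+\sum_i(\chi_i-1)f_i,\qquad
\alpha\in\Z[X],\quad k_i\in\Z,\quad\chi_i\in X .
\label{normal}
\ee
We now assume (\ref{anom}) and eliminate the three kinds of terms.

We begin with the integers $k_i$. On restriction to $G_i$ the characters
become trivial and the $f_j$ with $j\neq i$ vanish, so that (\ref{normal})
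reduces to $k_iF_i$ plus singlets. If $G_i=SU(n)$ with $n\geq3$, the cubic
anomaly forces $k_i=0$. If the summand is $M_n(\R)$, then $F_i$ is
vectorlike and $\delta_i=1$, so that $f_i\equiv0$. In the remaining cases,
$M_n(\HH)$ and $M_2(\C)$, there is an $SU(2)\subset G_i$ with $w(F_i)=1$,
and the Witten anomaly forces $k_i$ to be even. In these cases
$\bar f_i=\bar\delta_if_i$. Therefore $(1+\bar\delta_i)f_i\equiv0$, and we
may subtract $\frac12k_i(1+\bar\delta_i)$ from the coefficient of $f_i$.
This replaces $k_i$ by zero and $\chi_i$ by $\chi_i\delta_i^{k_i/2}$. Hence
we can take all $k_i=0$.

Next take $Y=Y_0+Y_i$, with $Y_0$ central and $Y_i$ a generator of $G_i$.
The series $\ch\,f_i$ starts in degree two. The only cubic term in the image
of (\ref{normal}) under $\ch$ which depends on $Y_i$ is then
\be
\tfrac12\,(\tr_{\chi_i}Y_0)\;\tr_{F_i}Y_i^2 .
\ee
It must vanish for all $Y_0$ and $Y_i$. The differential of $\chi_i$ is
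therefore zero, and $\chi_i=1$ because $G$ is connected. We are left with
$V\equiv\alpha$.

The group $X$ is free abelian. Choose a basis $e_1,\dots,e_r$ and put
$t_a=e_a-1$. Each product $t_at_b$ lies in $K$, so that any multiple of a
product of four $t$'s can be dropped. Since
\be
e_a^{-1}=1-t_a+t_a^2-t_a^3+e_a^{-1}t_a^4 ,
\ee
the element $\alpha$ is equivalent to a polynomial of degree at most three
in the $t_a$. The relation $x+\bar x\equiv0$, applied to $x=t_a$ and to
$x=t_at_b$, gives
\be
t_a^2\equiv t_a^3,\qquad t_at_b^2\equiv2t_at_b-t_a^2t_b\quad(a<b).
\ee
Consequently there are integers $l,m,u,v,z$ such that
\be
V\equiv\sum_a\left(l_at_a+m_at_a^3\right)
+\sum_{a<b}\left(u_{ab}\,t_at_b+v_{ab}\,t_a^2t_b\right)
+\sum_{a<b<c}z_{abc}\,t_at_bt_c .
\ee
We have $\ch\,t_a=e^{y_a}-1$, where the $y_a$ are linearly independent
linear functions of $Y$. The linear anomaly is $\sum_al_ay_a$, so that all
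$l_a$ vanish. The cubic anomaly is then
\be
\tfrac16\tr_VY^3=\sum_am_ay_a^3
+\sum_{a<b}\left[\left(v_{ab}+\tfrac12u_{ab}\right)y_a^2y_b
+\tfrac12u_{ab}\,y_ay_b^2\right]+\sum_{a<b<c}z_{abc}\,y_ay_by_c .
\ee
It vanishes only if all the remaining coefficients do. Thus $V\equiv0$,
which proves (\ref{main}).

The proof is constructive, since each use of (\ref{KK}) supplies its blocks
through (\ref{polar}). If $V$ comes from a finite geometry, its terms of
degree two are integer multiples of $f_if_j$, $f_i\bar f_j$ and
$\bar f_i\bar f_j$, and there are none of higher degree. We have then
applied (\ref{KK}) only to elements $x,x'$ which are integer combinations of
characters, $F_i$ and $\bar F_i$. This proves the last part of the
statement.

We can now give a mass to the mirror fermions of any anomaly free finite
geometry. Let $B$ be the sum of the blocks in (\ref{main}), and
$n_k=\dim U_k$. For the trivial character, and for each character which
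occurs in some $U_k$, adjoin a summand $\C$ to ${\cal A}_F$ and require its
unitary element to equal that character. The gauge group is still $G$, and
each $U_k$ is now a module over the algebra. Hence
\be
E=\bigoplus_k\left[(n_k-4)\,U_k\oplus(\bar U_k\otimes\bar U_k)\right]
=B\oplus T,\qquad T=\bigoplus_k{\rm Sym}^2\bar U_k ,
\ee
is a bimodule. Add the vectorlike bimodule $E\oplus\bar E$ to each
eigenspace of $\gamma_F$, together with enough neutral states to supply the
gauginos. Apart from these neutral states, the fermions are
\be
\begin{array}{ll}
\mbox{physical:}&V\oplus(E\oplus\bar E),\\[3pt]
\mbox{mirror:}&\bar V\oplus E\oplus\bar E
=B\oplus(\bar V\oplus\bar B)\oplus(T\oplus\bar T).
\end{array}
\label{split}
\ee
Each of the three terms in parentheses is vectorlike. We take as Dirac
operator
\be
D=i\De\otimes\I+\I\otimes{\cal M}+\Xi_+P_++\Xi_-P_- ,
\label{dirac}
\ee
where $\Xi_\pm$ contain no derivatives and anticommute with $\gamma$, like
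the term added in Ref.~\cite{Mirror}. They give large $G$--invariant masses
to the three vectorlike terms and to the unused neutral states. In addition,
$\Xi_-$ couples each block and its gauginos to the gauge fields and scalars
of the theory (\ref{W}), with $2N=n_k-4$. The hidden group $Sp(N)$ acts on
the multiplicity index of $(n_k-4)U_k$, so that it commutes with the
algebra.

For ${\cal M}=0$, and with the gauge couplings of $G$ switched off, the
mirror sector is a product of free massive fermions and of $p$ copies of the
theory (\ref{W}). It has a unique $G$--invariant vacuum, and a gap as large
as we choose. The massless fermions are exactly those in $V$. A gapped phase
of this kind persists under perturbations which are small compared with the
gap, including those which break supersymmetry \cite{RT}. We can therefore
restore a weak gauge coupling and the usual small matrix ${\cal M}$. The
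physical masses are given by ${\cal M}$, and the chiral part of $V$ cannot
receive a mass from the high scale because $G$ is unbroken there. No
analogue of the condition $|m-m'|\ll|m|$ appears. Together with the
necessity of (\ref{anom}), this shows that {\em the mirror fermions of a
finite geometry can be made heavy without breaking the gauge group if and
only if the physical fermions are anomaly free.}

In the abelian model of Ref.~\cite{Mirror} the representation $V$ consists
of two fields of equal charge. It is anomalous, so the breaking found there
was unavoidable. For a generation of the Standard Model with a right handed
neutrino, $V=CL+\bar CR$. Here $L$ is the weak doublet, $R$ is the sum of
the characters of hypercharge $\pm\frac12$, and
$C={\bf3}_{1/6}+{\bf1}_{-1/2}$. Connes' unimodularity condition reads
$\det C=1$, and $V\equiv(C-4)(L-R)$ is a single product of the type
(\ref{KK}). Explicitly,
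\be
V+B(C+L)+B(\bar C+R)=Z+\bar Z,\qquad Z=C(L+R)+\wedge^2C+2C+L+R+1 .
\ee
This uses two hidden $SU(2)$ groups where Ref.~\cite{RT} needs one, but it
holds unchanged for the Pati--Salam group. For the Standard Model algebra,
if an abelian factor is to survive, unimodularity is equivalent to anomaly
cancellation \cite{AGM}. In the doubled theory anomalies cancel
automatically, and unimodularity becomes instead the condition for the
mirror states to decouple with $G$ unbroken.

The result also covers fermions which do not come from a bimodule. If every
$G_i$ is $SU(2)$ or $SU(3)$, then ${\cal R}_0={\cal R}$. To see this, note
that an irreducible representation of $G$ is determined up to a character by
its highest weight for $\prod_iG_i$. It is thus the highest component of a
product of a character with copies of $F_i$ and $\bar F_i$, and one
concludes by induction on the highest weight. Hence {\em every anomaly free
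representation of $U(1)^r$, or of $SU(3)\times SU(2)\times U(1)^r$, can be
given a gap without breaking the symmetry.} For $U(1)^r$ only hidden $SU(2)$
groups are needed, because a character times $t_at_b$ is a difference of two
unimodular representations of dimension three. For example, the charges
$(1,5,9,-7,-8)$, which are out of reach of the recent lattice construction
of Ref.~\cite{TPF}, satisfy (\ref{main}) with a single $U$, of charges
$(7,2,0,-1,-3,-5)$.

It matters here that each hidden gauge theory, $Sp(N)$ with an even number
of fundamentals, is itself vectorlike. If chiral ones were allowed, one
could add the conjugate fermions, charge them under a second copy of $G$,
and break to the diagonal subgroup. Constructions with such a locking appear
in Ref.~\cite{Tong}, where it is also remarked that a chiral auxiliary
theory only moves the doubling problem elsewhere.

For an arbitrary compact connected Lie group a weaker statement survives.
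{\em There is an integer $m(G)\geq1$ such that $m(G)$ copies of any anomaly
free representation satisfy (\ref{main}).} The derivation of (\ref{KK})
holds for any $G$. Let $\psi$ be the Adams operation, the ring homomorphism
defined by $\psi U=U^2-2\wedge^2U$, which replaces $Y$ by $2Y$ in $\ch$. For
unimodular $U$,
\be
(\psi-8)(U-n)=(U-n)^2-2s(U)-n^2+7n\equiv0 ,
\ee
so that $(\psi-8)K\equiv0$. We use two standard facts \cite{AH}. The ring
${\cal R}$ is finitely generated, and $\ch$ identifies the completion of
${\cal R}\otimes\C$ at the ideal $I=\{x:\dim x=0\}$ with the ring of
invariant formal power series in $Y$. Since $I^4\subset K^2$, the abelian
group $K/K^2$ is finitely generated. Its complexification is the space of
invariant series starting in degree at least two, modulo sums of products of
two such series. On this graded space $\psi-8$ acts as $2^k-8$ in degree
$k$, and is invertible for $k\neq3$. If $V$ is anomaly free, $V-\dim V$ lies
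in $K$ and has no component of degree three. Its class in
$K/(K^2+(\psi-8)K)$ is therefore torsion. The order of the torsion subgroup,
which is finite, can be taken as $m(G)$.

One cannot always take $m(G)=1$, so some restriction such as
$V\in{\cal R}_0$ is necessary in (\ref{main}). Let $G=SU(11)$, with defining
representation $F$. For $2\leq k\leq11$, write $\tr_xY^k$ as a polynomial in
the independent invariants $\tr_FY^2,\dots,\tr_FY^{11}$, and let $c_k(x)$ be
the coefficient of $\tr_FY^k$. Then
$c_k(xx')=c_k(x)\dim x'+c_k(x')\dim x$, and the expansion of
$\det_F(1+\zeta e^Y)$ in powers of $\zeta$ gives
\be
c_k(\wedge^qF)=\sum_{j=1}^q(-1)^{j-1}j^{k-1}\binom{11}{q-j} .
\ee
The $\wedge^qF$ generate ${\cal R}$, so that $c_k$ is always an integer. Now
$c_{11}$ vanishes on vectorlike representations, while
$c_{11}(B(U))=(2^{10}-4)\,c_{11}(U)$ is a multiple of $17$. The
representation $V=\wedge^3F\oplus20\,\bar F$ has $c_2=56$ and $c_3=0$, and
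is therefore anomaly free. But $c_{11}(V)=47820=17\cdot2812+16$, so no
choice of blocks satisfies (\ref{main}). The bimodule structure of a finite
geometry excludes such cases.

The solution has some drawbacks. The algebraic statements above are proved
in full, but their physical meaning rests on the confinement result of
Refs.~\cite{IP,Seiberg}, which is standard in supersymmetric field theory
and is not a mathematical theorem. The hidden sector has to be added. We
have not derived its bosonic action from the geometry, and the new terms in
(\ref{dirac}) need not satisfy the first order condition. Its couplings must
lie in a neighbourhood of the supersymmetric point. This neighbourhood does
not shrink as the physical masses go to zero, but we have not computed its
size, and if the gap is far below the cutoff the masses of the hidden
scalars must be protected from radiative corrections. The usual hierarchy
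problem of the Higgs field also remains. It would be interesting to know
whether a geometry which is not a simple product can generate the hidden
interactions, as the product geometry generates the visible ones.

\end{document}
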